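\documentclass[a4paper, 11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmq}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{A note on free Stein kernels in operator norm\\ and the sharp range of the entropic free CLT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the normalized sum of $k\geq 2$ free copies of a self-adjoint $n$-tuple has a canonical positive free Stein kernel, given by a conditional covariance, and that the trace of its inverse is the free Fisher information. For isotropic summands with free Poincar\'e constant $C$, this kernel is within $6\sqrt{C/k}$ of the identity in operator norm once $k\geq 50C$, whatever the value of $n$. We also bound the relative free entropy of the sum by $2n(C-1)/(k-1)$ whenever $C\leq k^2/(2k-1)$, without assuming finite entropy or Fisher information. For every $k$ this range is the largest possible, since beyond it the entropy can be infinite.
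\end{abstract}

MSC: 46L54; 60F05.

\section{Introduction}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\varphi$, large enough to contain the free copies we use. We set $\langle a,b\rangle=\varphi(ab^*)$ and $\Var(a)=\|a-\varphi(a)\|_2^2$, and we identify $L^2(M\bar\otimes M^{op})$ with $L^2(M)\otimes L^2(M)$. On $\cP=\C\langle t_1,\dots,t_n\rangle$, the noncommutative and cyclic derivatives of a monomial $Q$ are
$$\partial_jQ=\sum_{Q=Q_1t_jQ_2}Q_1\otimes Q_2,\qquad \mathcal D_jQ=\sum_{Q=Q_1t_jQ_2}Q_2Q_1,$$
and $\partial Q$ is the row $(\partial_1Q,\dots,\partial_nQ)$. The following notion is due to Fathi and Nelson \cite{FN17}.

\begin{defn}
Let $X=(x_1,\dots,x_n)\in M^n$ be self-adjoint and let $V\in\cP$. An $n\times n$ matrix $A$ with entries in $L^2(M\bar\otimes M^{op})$ is a free Stein kernel for $X$ relative to $V$ if
$$\langle[\mathcal D_iV](X),P(X)\rangle=\sum_{j=1}^n\langle A_{ij},[\partial_jP](X)\rangle\qquad\text{for all $i$ and all $P\in\cP$.}$$
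The free Stein discrepancy $\Sigma^*(X|V)$ is the infimum over these kernels of $\|A-I_n\|_2$, where $\|A\|_2^2=\sum_{i,j}\|A_{ij}\|_2^2$.
\end{defn}

We write $V_0=\frac12\sum_it_i^2$, and $S$ for a standard semicircular $n$-tuple, free from all other variables. Unless stated otherwise, $X$ is \emph{isotropic}: it is centered and its covariance matrix is $I_n$. Its free Poincar\'e constant $C_{opt}(X)$ is the least $C$ such that $\Var(P(X))\leq C\|[\partial P](X)\|_2^2$ for all $P\in\cP$. This constant is at least one, and it is always finite by an inequality of Voiculescu, see \cite[Section 3]{CFM}. The free Fisher information \cite{Voi98} and the relative non-microstates free entropy, normalized to vanish at $S$, are
\begin{align*}
\Phi^*(X)&=\sum_{i=1}^n\sup\big\{|(\varphi\otimes\varphi)([\partial_iP](X))|^2:\ P\in\cP,\ \|P(X)\|_2\leq1\big\},\\
\chi^*(X|V_0)&=\frac12\int_0^\infty\Big(\Phi^*(X+\sqrt\tau S)-\frac n{1+\tau}\Big)d\tau.
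\end{align*}

Let $X^{(1)},X^{(2)},\dots$ be free copies of $X$ and let $Y^k=k^{-1/2}\sum_{l=1}^kX^{(l)}$. C\'ebron, Fathi and Mai \cite{CFM} proved that free Stein kernels exist whenever $[\mathcal DV](X)$ is centered. With $m_4=\max_i\varphi(x_i^4)$, their constructions and \cite{FN17} give\footnote{The 2018 arXiv text of \cite{CFM} subtracts a further $n/2$ from the fourth moment bound on $\Sigma^*(X|V_0)^2$. That term has to be dropped. The explicit kernel there satisfies $\|A_{ij}\|_2^2=\frac12(\varphi(x_i^2x_j^2)+1+2\delta_{ij})$, and the two-point laws of Section \ref{sec:sharp} have $\Sigma^*(X|V_0)^2=(1+m_4)/2$.}
\begin{equation}\label{eq:CFM}
\Sigma^*(Y^k|V_0)^2\leq\frac{\Sigma^*(X|V_0)^2}k\leq\frac nk\min\Big(C_{opt}(X)-1,\ \frac{n(1+m_4)}2\Big).
\end{equation}
They deduced that $\chi^*(Y^k|V_0)=O(k^{-1}\log k)$ if $\Phi^*(X)<\infty$. Their statements allow a general state. We work with a trace, as does the HSI inequality of \cite{FN17} on which that deduction rests.

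Our first result replaces the $L^2$ estimate \eqref{eq:CFM} by an estimate in operator norm, in which the number of variables does not appear. For $k\geq2$, let $E$ be the trace-preserving conditional expectation onto $\cN=W^*(Y^k)$, and put
$$z_i=\frac{x_i^{(1)}-x_i^{(2)}}{\sqrt2},\qquad \Gamma^k=\big(E[z_iz_j]\big)_{i,j=1}^n\in M_n(\cN).$$
This matrix is positive, because $E$ is completely positive.

\begin{thm}\label{thm:kernel}
For every $k\geq2$, the matrix $\Gamma^k\otimes1$ is a free Stein kernel for $Y^k$ relative to $V_0$. It is the only one with entries in $\cN\otimes1$, and
\begin{equation}\label{eq:exact}
\Phi^*(Y^k)=\varphi\circ\Tr\big((\Gamma^k)^{-1}\big):=\lim_{\varepsilon\downarrow0}\varphi\circ\Tr\big((\Gamma^k+\varepsilon)^{-1}\big).
\end{equation}
If $k\geq50\,C_{opt}(X)$, then, in operator norm,
\begin{equation}\label{eq:op}
\|\Gamma^k-I_n\|\leq6\sqrt{\frac{C_{opt}(X)}k}.
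\end{equation}
\end{thm}

Since $\Sigma^*(Y^k|V_0)^2\leq n\|\Gamma^k-I_n\|^2$, this recovers the order $nC_{opt}(X)/k$ of \eqref{eq:CFM}. It also controls the whole spectrum of the kernel, even when $k$ is much smaller than $n$. Both the bound \eqref{eq:op} and the condition on $k$ are optimal up to numerical factors.

Our second result bounds the Fisher information and the entropy of $Y^k$ by the Stein discrepancy of one summand, and determines exactly when this can be done. Let $A$ be the kernel that attains $\Sigma^*(X|V_0)$, and let $d(X)$ be the largest eigenvalue of the Gram matrix of the rows of $A-I_n$. We shall check that
\begin{equation}\label{eq:d}
d(X)\leq\min\big(\Sigma^*(X|V_0)^2,\ C_{opt}(X)-1\big).
\end{equation}

\begin{thm}\label{thm:entropy}
Let $k\geq2$ and $\theta_k=(k-1)^2/(2k-1)$.
\begin{enumerate}
\item[(i)] If $d(X)<\theta_k$, in particular if $C_{opt}(X)<k^2/(2k-1)$, then
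$$\Phi^*(Y^k)-n\leq\frac{\Sigma^*(X|V_0)^2}{\theta_k-d(X)}.$$
\item[(ii)] If $d(X)\leq\theta_k$, in particular if $C_{opt}(X)\leq k^2/(2k-1)$, then
$$\chi^*(Y^k|V_0)\leq\frac{2\,\Sigma^*(X|V_0)^2}{k-1}\leq\frac{2n(C_{opt}(X)-1)}{k-1}.$$
\item[(iii)] For every $c>1+\theta_k=k^2/(2k-1)$, there is an isotropic $X$, with $n=1$ and $1+d(X)\leq C_{opt}(X)<c$, such that $\Phi^*(Y^k)=\chi^*(Y^k|V_0)=+\infty$.
\end{enumerate}
\end{thm}

Thus the entropy obeys the bound \eqref{eq:CFM} for the squared discrepancy, up to a factor $2k/(k-1)$. Both the logarithm and the hypothesis $\Phi^*(X)<\infty$ are removed. Part (ii) covers every $k\geq2C_{opt}(X)$, and two summands suffice in any dimension if $C_{opt}(X)\leq4/3$.

The same method controls the Poincar\'e constant itself. By the second construction of \cite{CFM}, this bounds the $L^2$ norms of the minimal kernels of $Y^k$ for all potentials at once.

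\begin{prop}\label{prop:poincare}
For every $k\geq1$, we have $C_{opt}(Y^k)\leq1+\dfrac{2(C_{opt}(X)-1)}{k+1}$.
\end{prop}

The order $1/k$ for a fixed law and large $k$ is not in itself the new point. For one variable, Chistyakov and G\"otze \cite{CG13,CG17} obtained asymptotic expansions of the entropy and the Fisher information. For several variables, Diez \cite{Die23} obtained improved entropic rates under matching moment conditions. More recently, the free Fisher information was bounded by a series in the free cumulants \cite{OAI26}, see also \cite[Section 3]{Jek26}. The cumulants of order $m$ of $Y^k$ carry a factor $k^{1-m/2}$, so such a bound leads to the order $1/k$ for large $k$, with constants that involve all cumulants of $X$. What Theorem \ref{thm:entropy} adds is the control by the Stein discrepancy, and a threshold which is dimension-free and exact for each $k$. In one variable, other positive free Stein kernels have been obtained from moment maps \cite{Die24} and from the free zero bias \cite{GK24}. Conditional variances of free summands appear in the regression problem of \cite{BB06}.

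Section \ref{sec:formula} treats the kernel $\Gamma^k$, Section \ref{sec:estimates} proves the upper bounds, and Section \ref{sec:sharp} discusses their sharpness.

\section{Explicit one-sided kernel}\label{sec:formula}

In this section, we fix $k\geq2$ and write $Y^k=Y=(y_1,\dots,y_n)$ and $\Gamma^k=\Gamma$. Define $T_j:\cP\to\cP$ by applying the law $Q\mapsto\varphi(Q(Y))$ to the second leg of $\partial_j$, so that
$$[T_jP](Y)=(\mathrm{id}\otimes\varphi)([\partial_jP](Y)).$$
The polynomial $T_j(Qt_l)$ equals $\delta_{jl}Q$ plus terms of degree less than that of $Q$. Hence $T=(T_1,\dots,T_n):\cP\to\cP^n$ is onto. We often leave out the evaluation at $Y$.

\begin{prop}\label{prop:cov}
For all $P,Q\in\cP$,
\begin{equation}\label{eq:cov}
\big\langle P-\varphi(P),Q-\varphi(Q)\big\rangle=\sum_{i,j=1}^n\varphi\big((T_iP)\,\Gamma_{ij}\,(T_jQ)^*\big).
\end{equation}
\end{prop}

\begin{proof}
We use the liberation derivation of Voiculescu \cite{Voi99}. On formal polynomials in the $kn$ variables $x_j^{(l)}$, let $\delta$ be the derivation such that $\delta(Q)=Q\otimes1-1\otimes Q$ for polynomials in $X^{(1)}$, and $\delta(x_j^{(l)})=0$ for $l\neq1$. Consider a product $Q_1\cdots Q_r$ of centered polynomials, each in a single tuple, with adjacent factors in different tuples. Its image under $\delta$ is a signed sum of terms $Q_1\cdots Q_m\otimes Q_{m+1}\cdots Q_r$, and $\varphi\otimes\varphi$ vanishes on each of them by freeness. These products and the constants span all polynomials, so $(\varphi\otimes\varphi)\circ\delta=0$.

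Apply this identity to $x_i^{(l)}P(Y)$. Writing $[\partial_jP](Y)=P_j'\otimes P_j''$, with an implicit finite sum, we get
$$\delta_{l1}\sqrt k\,\varphi(x_i^{(1)}P)=\sum_j\varphi\big(x_i^{(l)}(T_jP)x_j^{(1)}\big)-\sum_j\varphi(x_i^{(l)}P_j')\,\varphi(x_j^{(1)}P_j'').$$
The joint law of the summands is invariant under permutations. Therefore the last sum does not depend on $l$, and $\sqrt k\,\varphi(x_i^{(1)}P)=\varphi(y_iP)$. Subtracting the case $l=2$ from the case $l=1$ gives
$$\varphi(Py_i)=\sum_j\varphi\big((T_jP)\,x_j^{(1)}(x_i^{(1)}-x_i^{(2)})\big).$$
We average this with the same formula for the first two summands exchanged, and find
$$\varphi(Py_i)=\sum_j\varphi\big((T_jP)z_jz_i\big)=\sum_j\varphi\big((T_jP)\Gamma_{ji}\big).$$
This is \eqref{eq:cov} for $Q=t_i$.

Now let $\beta(P,Q)$ be the difference of the two sides of \eqref{eq:cov}. It vanishes if either argument is constant. If $Q(Y)$ is centered, then $T_j(t_lQ)=t_lT_jQ$. By traciality, $\beta(P,t_lQ)=\beta(t_lP,Q)$ whenever $P(Y)$ and $Q(Y)$ are centered. Induction on the degree of the second argument gives $\beta=0$.
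\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}, except for \eqref{eq:op}]
Taking $P=t_i$ in \eqref{eq:cov} gives
$$\langle y_i,Q\rangle=\sum_j\langle\Gamma_{ij},T_jQ\rangle=\sum_j\langle\Gamma_{ij}\otimes1,\partial_jQ\rangle,$$
so $\Gamma\otimes1$ is a Stein kernel. As $T$ is onto, the rows $[TQ](Y)$ are dense in $L^2(\cN)^n$, which proves uniqueness.

In the definition of $\Phi^*(Y)$ we may restrict to centered $P$. Setting $\eta=[TP](Y)$ and using \eqref{eq:cov} and density, we obtain
$$\Phi^*(Y)=\sum_{i=1}^n\sup\big\{|\langle\eta,e_i\rangle|^2:\ \eta\in L^2(\cN)^n,\ \langle\eta\Gamma,\eta\rangle\leq1\big\},$$
where $e_1,\dots,e_n$ are the rows of $I_n$. By the spectral theorem for the bounded positive operator $\eta\mapsto\eta\Gamma$, the $i$-th supremum is $\lim_{\varepsilon\downarrow0}\langle e_i(\Gamma+\varepsilon)^{-1},e_i\rangle$. This proves \eqref{eq:exact}.
\end{proof}

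\begin{rmq}
Let $V$ be any potential such that $[\mathcal DV](Y)$ is centered. Taking $P=\mathcal D_iV$ in \eqref{eq:cov} shows that $A_{ij}=\sum_l(T_l\mathcal D_iV)\Gamma_{lj}\otimes1$ is a Stein kernel for $Y$ relative to $V$. Its operator norm is at most $\|\Gamma\|$ times that of the Hessian $([\partial_j\mathcal D_iV](Y))_{i,j}$.
\end{rmq}

\section{Estimates via free Appell polynomials}\label{sec:estimates}

All our estimates come from one lemma, which transfers inequalities from a summand to the sum. For $h\in\cP$, we decompose the gradient orthogonally as
$$[\partial h](X)=u(h)+v(h),\qquad u(h)=(\varphi\otimes\varphi)([\partial h](X))\in\C^n,$$
where $\C^n$ is identified with the constant rows. We put $\varepsilon_0=1$, and $\varepsilon_p=k/(k-1)$ for $p\geq1$.

\begin{lem}\label{lem:transfer}
Let $X$ be any self-adjoint tuple, not necessarily isotropic, let $k\geq2$ and let $f\in\cP$. There are finitely supported families of nonnegative numbers $(F_r)_{r\geq1}$ and $(a_{p,q})_{p,q\geq0}$ with the following properties.
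\begin{enumerate}
\item[(a)] With all polynomials evaluated at $Y^k$,
$$\Var(f)=\sum_{r\geq1}F_r,\qquad\|\partial f\|_2^2=\sum_{p,q\geq0}\varepsilon_p\varepsilon_qa_{p,q},\qquad\|Tf\|_2^2=\sum_{p\geq0}\varepsilon_pa_{p,0}.$$
\item[(b)] For each $(p,q)$ there is a finite family of polynomials $(h_\iota)$ such that
$$\sum_\iota\Var(h_\iota(X))=F_{p+q+1},\qquad\sum_\iota|u(h_\iota)|^2=a_{p,q},\qquad\sum_\iota\|v(h_\iota)\|_2^2=b_{p,q},$$
where
\begin{equation}\label{eq:b}
b_{p,q}:=\frac{a_{p+1,q}+a_{p,q+1}}{k-1}+\frac{a_{p+1,q+1}}{(k-1)^2}.
\end{equation}
For $p=q=0$, the family consists of one polynomial $h$, and $u(h)=(\varphi\otimes\varphi)([\partial f](Y^k))$.
\end{enumerate}
\end{lem}

The three coefficients in \eqref{eq:b} add up to $1/\theta_k$, which is the origin of the threshold. The proof uses the free Appell polynomials of Voiculescu \cite{Voi00} and Anshelevich \cite{Ans04}, and we rederive the properties we need. A related orthogonal decomposition of functions of a free sum was used in \cite{DY20} to prove monotonicity results.

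\begin{proof}
Let $\zeta_1,\dots,\zeta_n$ be noncommuting indeterminates that commute with $\cP$ and $M$, and write $\zeta\cdot t=\sum_j\zeta_jt_j$. Given a scalar formal series $c=\sum_{w\neq\emptyset}c_w\zeta^w$, indexed by words in $\{1,\dots,n\}$, define polynomials $H_w$ and $K_w$ by
$$H=(1-\zeta\cdot t+c)^{-1}=\sum_wH_w\zeta^w,\qquad K=(1-\zeta\cdot t+kc)^{-1}=\sum_wK_w\zeta^w.$$
For $w\neq\emptyset$, the polynomial $H_w+c_w$ only involves coefficients of $c$ at shorter words. We can therefore choose $c$ recursively so that $H_w(X)$ lies in $\cH:=L^2(M)\ominus\C$ for all $w\neq\emptyset$. Each $K_w$ is $t^w$ plus terms of lower degree, so the $K_w$ form a basis of $\cP$. Differentiating the inverses gives
\begin{equation}\label{eq:appell}
\partial_jH_w=\sum_{w=w'jw''}H_{w'}\otimes H_{w''},\qquad\partial_jK_w=\sum_{w=w'jw''}K_{w'}\otimes K_{w''},
\end{equation}
where $w',w''$ may be empty and $H_\emptyset=K_\emptyset=1$.

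Put $\widetilde Y=\sqrt k\,Y^k$ and $g_l=\zeta\cdot X^{(l)}-c$. Then $K(\widetilde Y)=\sum_{m\geq0}(g_1+\dots+g_k)^m$ and $H(X^{(l)})-1=\sum_{m\geq1}g_l^m$. Grouping consecutive equal indices yields
\begin{equation}\label{eq:expansion}
K(\widetilde Y)=1+\sum_{r\geq1}\ \sum_{l_1\neq l_2,\dots,l_{r-1}\neq l_r}\big(H(X^{(l_1)})-1\big)\cdots\big(H(X^{(l_r)})-1\big).
\end{equation}
Define linear maps $U_r:\cP\to\cH^{\otimes r}$ by $U_0K_w=\delta_{w,\emptyset}$ and
\begin{equation}\label{eq:U}
U_rK_w=\sum_{\substack{w=w_1\cdots w_r\\ w_1,\dots,w_r\neq\emptyset}}H_{w_1}(X)\otimes\cdots\otimes H_{w_r}(X).
\end{equation}
By freeness, alternating centered products with different index sequences are orthogonal, and those with the same sequence have the inner product of $\cH^{\otimes r}$. There are $\varepsilon_r(k-1)^r$ sequences of length $r$. Thus \eqref{eq:expansion} shows that, for every $P\in\cP$,
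\begin{equation}\label{eq:isometry}
\varphi(P(\widetilde Y))=U_0P,\qquad\|P(\widetilde Y)\|_2^2=\sum_{r\geq0}\varepsilon_r(k-1)^r\|U_rP\|^2.
\end{equation}

Take $P(t)=f(t/\sqrt k)$, so that $f(Y^k)=P(\widetilde Y)$ and $[\partial f](Y^k)=\sqrt k\,[\partial P](\widetilde Y)$. Set
$$F_r=k(k-1)^{r-1}\|U_rP\|^2,\qquad a_{p,q}=k(k-1)^{p+q}\sum_j\|(U_p\otimes U_q)\partial_jP\|^2.$$
Then (a) follows from the isometry \eqref{eq:isometry} and its tensor square.

For (b), define $W\in\cH^{\otimes p}\otimes\cP\otimes\cH^{\otimes q}$ by the formula \eqref{eq:U} for $U_{p+q+1}P$, leaving the factor in position $p+1$ unevaluated. Apply $\partial_j$ to that factor, evaluate at $X$, and decompose each of the two new legs along $\C\oplus\cH$. In \eqref{eq:appell}, this amounts to distinguishing whether $w'$ and $w''$ are empty. The four orthogonal components are therefore
$$(U_p\otimes U_q)\partial_jP,\quad(U_{p+1}\otimes U_q)\partial_jP,\quad(U_p\otimes U_{q+1})\partial_jP,\quad(U_{p+1}\otimes U_{q+1})\partial_jP.$$
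The first is the contribution of $u$, and the other three make up that of $v$. Finally, write
$$\sqrt{k(k-1)^{p+q}}\;W=\sum_{m,m'}\xi_m\otimes h_{m,m'}\otimes\xi'_{m'}$$
with finite orthonormal families $(\xi_m)$ and $(\xi'_{m'})$. Each $h_{m,m'}(X)$ is centered, and taking squared norms gives the three identities of (b). For $p=q=0$ we take $h=\sqrt k\,W$, and then $u(h)=\sqrt k\,(U_0\otimes U_0)\partial P=(\varphi\otimes\varphi)([\partial f](Y^k))$.
\end{proof}

We now return to an isotropic $X$ and collect the inequalities to be transferred. Let $\cG$ be the closure of $\{[\partial h](X):h\in\cP\}$ in $(L^2(M)\otimes L^2(M))^n$. It contains the constant rows. As in \cite{CFM}, projecting the rows of any Stein kernel relative to $V_0$ onto $\cG$ gives the minimal kernel $A$. Denote its rows by $A_i$, and define
$$B:(L^2(M)\otimes L^2(M))^n\to\C^n,\qquad B\eta=\big(\langle\eta,A_i-e_i\rangle\big)_{i=1}^n.$$
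Then $\Tr(BB^*)=\Sigma^*(X|V_0)^2$ and $\|BB^*\|=d(X)$. Since $\langle A_i,e_j\rangle=\langle x_i,x_j\rangle=\delta_{ij}$, the map $B$ vanishes on constant rows, and the Stein identity reads
\begin{equation}\label{eq:stein}
\big(\langle h(X),x_i\rangle\big)_{i=1}^n=u(h)+Bv(h).
\end{equation}
The map $\eta\mapsto(\langle\eta,A_i\rangle)_i$ vanishes on $\cG^\perp$. On $\cG$ its squared norm is at most $C_{opt}(X)$, by the Bessel and Poincar\'e inequalities. Its product with its adjoint is $I_n+BB^*$, so $1+d(X)\leq C_{opt}(X)$. This proves \eqref{eq:d}.

\begin{prop}\label{prop:twosided}
Let $k\geq2$, $\rho_0=\sqrt{d(X)/\theta_k}$ and $\rho_1=\sqrt{C_{opt}(X)/\theta_k}$. Then
$$\Gamma^k\geq\frac{k-1}k(1-\rho_0)^2\quad\text{if }\rho_0<1,\qquad\Gamma^k\leq\Big(\frac{1-\rho_0}{1-\rho_0-\rho_1}\Big)^2\quad\text{if }\rho_0+\rho_1<1.$$
\end{prop}

\begin{proof}
For every $h\in\cP$ we have
\begin{align*}
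|u(h)|&\leq\Var(h(X))^{1/2}+\sqrt{d(X)}\,\|v(h)\|_2,\\
\Var(h(X))^{1/2}&\leq|u(h)|+\sqrt{C_{opt}(X)}\,\|v(h)\|_2.
\end{align*}
The first line follows from \eqref{eq:stein} and Bessel's inequality. The second follows from the Poincar\'e inequality for $h-\sum_ju_j(h)t_j$, whose gradient is $v(h)$.

Fix $f\in\cP$ and put $\sigma=\Var(f(Y^k))^{1/2}$, $\alpha_q=(\sum_pa_{p,q})^{1/2}$ and $\alpha=\max_q\alpha_q<\infty$. By \eqref{eq:b}, $\sum_pb_{p,q}\leq\alpha^2/\theta_k$ for every $q$. Apply the two inequalities to the families of Lemma \ref{lem:transfer}(b), taking $q=0$ in the second one. Minkowski's inequality in the indices $(p,\iota)$ gives
$$\alpha_q\leq\sigma+\rho_0\alpha\quad(q\geq0),\qquad\sigma\leq\alpha_0+\rho_1\alpha.$$
If $\rho_0<1$, it follows that $\alpha\leq\sigma/(1-\rho_0)$, and hence
$$\frac{1-\rho_0-\rho_1}{1-\rho_0}\,\sigma\leq\alpha_0\leq\frac\sigma{1-\rho_0}.$$
Let $\eta=[Tf](Y^k)$. By Lemma \ref{lem:transfer}(a), $\alpha_0^2\leq\|\eta\|_2^2\leq\frac k{k-1}\alpha_0^2$, and by \eqref{eq:cov}, $\sigma^2=\langle\eta\Gamma^k,\eta\rangle$. These rows $\eta$ are dense in $L^2(\cN)^n$, on which $M_n(\cN)$ acts faithfully. The two operator inequalities follow.
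\end{proof}

\begin{proof}[Proof of \eqref{eq:op}]
If $k\geq50\,C_{opt}(X)\geq50$, then $k/\theta_k\leq50\cdot99/49^2<1.44^2$. Hence
$$\rho_0\leq\rho_1\leq1.44\sqrt{C_{opt}(X)/k}\leq0.204.$$
Proposition \ref{prop:twosided} gives
$$\Gamma^k-I_n\leq\Big(\frac{1-\rho_1}{1-2\rho_1}\Big)^2-1=\rho_1\frac{2-3\rho_1}{(1-2\rho_1)^2}\leq4\rho_1,\qquad I_n-\Gamma^k\leq\frac1k+2\rho_1\leq3\rho_1.$$
Since $4\cdot1.44<6$, this completes the proof of Theorem \ref{thm:kernel}.
\end{proof}

To reach the endpoint of the range for the entropy, we need to bound the Fisher information along the whole semicircular flow.

\begin{prop}\label{prop:flow}
Let $k\geq2$, $\tau\geq0$ and $\lambda>0$. Define $n\times n$ matrices by $R=BB^*/\theta_k$ and $\Lambda=\tau+\lambda(\lambda+R)^{-1}$. If $\Lambda\geq\lambda$, then
$$\Phi^*(Y^k+\sqrt\tau S)\leq\Tr(\Lambda^{-1}).$$
\end{prop}

\begin{proof}
We first recall why the Stein identity persists in the presence of free variables. For a formal polynomial $Q$ in $(X,S)$, let $\partial^XQ$ be its gradient in the variables $X$. We claim that $\langle Q,x_i\rangle=\langle\partial^XQ,A_i\rangle$. This holds for polynomials in $X$ alone. For an alternating product of centered polynomials with at least one factor in $S$, both sides vanish. Indeed, each term of $\partial^XQ$ then has a leg orthogonal to $L^2(W^*(X))$, while the entries of $A$ belong to $L^2(W^*(X))^{\otimes2}$. This proves the claim. The same argument applies to $S$, which has the kernel $I_n$.

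Let $X_\tau=X+\sqrt\tau S$, and let $u=u(h)$ and $v=v(h)$ now refer to $X_\tau$. We have shown that
$$\big(\langle h(X_\tau),x_i\rangle\big)_i=u+Bv,\qquad\big(\langle h(X_\tau),s_i\rangle\big)_i=\sqrt\tau\,u.$$
The vectors $1,x_1,\dots,x_n,s_1,\dots,s_n$ are orthonormal, so $\Var(h(X_\tau))\geq\tau|u|^2+|u+Bv|^2$. Consider the row operator $G=(I_n,-B/\sqrt{\lambda\theta_k})$. It maps the pair $(u+Bv,\sqrt{\lambda\theta_k}\,v)$ to $u$, and $GG^*=I_n+R/\lambda$. Since $G^*(GG^*)^{-1}G$ is a projection,
$$|u+Bv|^2+\lambda\theta_k\|v\|_2^2\geq\langle(I_n+R/\lambda)^{-1}u,u\rangle.$$
Consequently, for every $h\in\cP$,
$$\Var(h(X_\tau))+\lambda\theta_k\|v\|_2^2\geq\langle\Lambda u,u\rangle\geq\lambda|u|^2.$$

The normalized sum of $k$ free copies of $X_\tau$ has the law of $Y_\tau=Y^k+\sqrt\tau S$. Fix $f\in\cP$ and put $\bar u=(\varphi\otimes\varphi)([\partial f](Y_\tau))$. Lemma \ref{lem:transfer}(b), applied to $X_\tau$, gives
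\begin{equation}\label{eq:local}
F_1+\lambda\theta_kb_{0,0}\geq\langle\Lambda\bar u,\bar u\rangle,\qquad F_{p+q+1}\geq\lambda(a_{p,q}-\theta_kb_{p,q}).
\end{equation}
Let $(p_m,q_m)_{m\geq0}$ be the random walk started at $(0,0)$ whose independent steps are $(1,0)$, $(0,1)$ and $(1,1)$, with probabilities $\frac{k-1}{2k-1}$, $\frac{k-1}{2k-1}$ and $\frac1{2k-1}$. By \eqref{eq:b},
$$\E[\theta_kb_{p_m,q_m}]=\E[a_{p_{m+1},q_{m+1}}].$$
The sequence $p_m+q_m$ is strictly increasing, and $(a_{p,q})$ is finitely supported. Hence the second inequality of \eqref{eq:local} telescopes:
$$\sum_{r\geq2}F_r\geq\E\sum_{m\geq1}F_{p_m+q_m+1}\geq\lambda\,\E[a_{p_1,q_1}]=\lambda\theta_kb_{0,0}.$$
With the first inequality of \eqref{eq:local}, this gives $\Var(f(Y_\tau))\geq\langle\Lambda\bar u,\bar u\rangle$. By Cauchy--Schwarz, $|\bar u_i|^2\leq(\Lambda^{-1})_{ii}\|f(Y_\tau)\|_2^2$. It remains to take the supremum over $f$ and to sum over $i$.
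\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}(i) and (ii)]
For (i), take $\tau=0$ and $\lambda=1-\|R\|>0$. Then $\lambda+R\leq1$, so $\Lambda\geq\lambda$, and
$$\Phi^*(Y^k)\leq n+\frac{\Tr R}{1-\|R\|}=n+\frac{\Sigma^*(X|V_0)^2}{\theta_k-d(X)}.$$

For (ii), we have $R\leq1$. Given $\tau>0$, let $\lambda>0$ solve $\tau=\lambda^2/(1+\lambda)$. Then $\Lambda\geq\tau+\lambda/(1+\lambda)=\lambda$. For each eigenvalue $\mu$ of $R$,
$$\frac1{\tau+\lambda/(\lambda+\mu)}-\frac1{1+\tau}=\frac\mu{(1+\tau)(\lambda(1+\tau)+\tau\mu)}\leq\frac\mu{\lambda(1+\tau)^2}.$$
Since $\tau/(1+\tau)=\lambda^2/(1+\lambda+\lambda^2)$, an integration by parts gives
$$\chi^*(Y^k|V_0)\leq\frac{\Tr R}2\int_0^\infty\frac{d\tau}{\lambda(1+\tau)^2}=\frac{\Tr R}2\int_0^\infty\frac{d\lambda}{1+\lambda+\lambda^2}=\frac\pi{3\sqrt3}\,\frac{\Sigma^*(X|V_0)^2}{\theta_k}.$$
We conclude using $3\theta_k\geq k-1$, $\pi/\sqrt3<2$ and $\Sigma^*(X|V_0)^2\leq n\,d(X)\leq n(C_{opt}(X)-1)$.
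\end{proof}

\begin{rmq}
If $\chi^*(X|V_0)<\infty$, in particular under the hypothesis $\Phi^*(X)<\infty$ of \cite{CFM}, the remaining values of $k$ are covered as well. Keeping only $F_1$ in Lemma \ref{lem:transfer} gives the known inequality $\Phi^*(Y_\tau)\leq\Phi^*(X_\tau)$. If $\theta_k<d(X)$, then $k-1<3d(X)$, and so $\chi^*(Y^k|V_0)\leq\chi^*(X|V_0)\leq3d(X)\chi^*(X|V_0)/(k-1)$.
\end{rmq}

\begin{proof}[Proof of Proposition \ref{prop:poincare}]
We may assume $k\geq2$. Put $\kappa=(k+1)/2$ and $\gamma=1+(C_{opt}(X)-1)/\kappa$. The map $[\partial h](X)\mapsto h(X)-\varphi(h(X))$ extends to an operator $\cI$ on $\cG$ with $\|\cI\|^2=C_{opt}(X)$. If $\Pi$ is the projection onto the constant rows, then $\|\cI\Pi\|=1$. Therefore
$$\cI\big(\Pi+\kappa^{-1}(1-\Pi)\big)\cI^*=\kappa^{-1}\cI\cI^*+(1-\kappa^{-1})\cI\Pi\cI^*\leq\gamma.$$
Equivalently, $\Var(h(X))\leq\gamma(|u(h)|^2+\kappa\|v(h)\|_2^2)$ for all $h$. There are $r$ pairs $(p,q)$ with $p+q+1=r$, so Lemma \ref{lem:transfer} gives
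$$\Var(f(Y^k))\leq\gamma\sum_{p,q\geq0}\frac{a_{p,q}+\kappa b_{p,q}}{p+q+1}.$$
We expand the last sum using \eqref{eq:b}. The coefficient of $a_{0,0}$ is $1$. If exactly one of $p,q$ is nonzero, the coefficient of $a_{p,q}$ is at most $\frac12+\frac\kappa{k-1}=\frac k{k-1}$. If both are nonzero, it is at most $\frac13+\frac\kappa{k-1}+\frac\kappa{(k-1)^2}\leq\frac{k^2}{(k-1)^2}$. In every case it is at most $\varepsilon_p\varepsilon_q$, so the sum is at most $\|[\partial f](Y^k)\|_2^2$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The threshold is attained asymptotically by discrete laws with one heavy atom. We place the atoms in electrostatic equilibrium, in the manner of Stieltjes, and bound the Poincar\'e constant by a discrete Bochner identity. See \cite{Die26} for the free Bochner method in the regular setting.

\begin{proof}[Proof of Theorem \ref{thm:entropy}(iii)]
Choose $p_0$ slightly larger than $1-1/k$, and $p_1=\dots=p_N=(1-p_0)/N$ with $N$ large. Since $1-(1-1/k)^2=(2k-1)/k^2$, we can arrange that
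$$\omega:=1-\sum_ip_i^2>1/c.$$
On the set $\{r_0<\dots<r_N\}$, the function $\frac12\sum_ip_ir_i^2-\sum_{i\neq j}p_ip_j\log|r_i-r_j|$ tends to $+\infty$ at the boundary and at infinity. At a minimum point,
\begin{equation}\label{eq:equilibrium}
r_i=2\sum_{l\neq i}\frac{p_l}{r_i-r_l}\qquad(0\leq i\leq N).
\end{equation}
It follows that $\nu=\sum_ip_i\delta_{r_i}$ has mean zero and variance $\sum_{i\neq l}p_ip_l=\omega$.

For a real function $f$ on the atoms, let $f_{ij}$ and $f_{ijl}$ be its first and second divided differences, which are symmetric in their indices. The operator
$$(Lf)(r_i)=2\sum_{j\neq i}p_j\frac{f_{ij}}{r_i-r_j}$$
is symmetric on $L^2(\nu)$ and satisfies $\langle Lf,f\rangle=\sum_{i\neq j}p_ip_jf_{ij}^2$. Its kernel consists of the constants. By symmetry and \eqref{eq:equilibrium},
$$\langle Lf,f\rangle=2\sum_{i\neq j}p_ip_j\frac{r_if_{ij}^2}{r_i-r_j}=4\sum_i\sum_{j,l\neq i}\frac{p_ip_jp_l\,f_{ij}^2}{(r_i-r_j)(r_i-r_l)}.$$
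Replacing $f_{ij}^2$ by $f_{ij}f_{il}$ in the last expression gives $\|Lf\|_2^2$. As $f_{ij}-f_{il}=(r_j-r_l)f_{ijl}$, we get
$$\|Lf\|_2^2-\langle Lf,f\rangle=2\sum_{i,j,l\text{ distinct}}p_ip_jp_l\,f_{ijl}^2\,\frac{(r_j-r_l)^2}{(r_i-r_j)(r_l-r_i)}=2\sum_{i,j,l\text{ distinct}}p_ip_jp_l\,f_{ijl}^2.$$
In the last step we averaged over cyclic permutations of $(i,j,l)$, using that three numbers with sum zero have a sum of cubes equal to three times their product. Hence every nonzero eigenvalue of $L$ is at least $1$. Treating real and imaginary parts separately, we obtain for every polynomial $P$
$$\Var_\nu(P)\leq\sum_{i\neq j}p_ip_j\Big|\frac{P(r_i)-P(r_j)}{r_i-r_j}\Big|^2\leq\|\partial P\|^2_{L^2(\nu\otimes\nu)}.$$

Let $\sqrt\omega X$ have law $\nu$. Then $X$ is isotropic and $C_{opt}(X)\leq1/\omega<c$. The spectral projections of $X^{(1)},\dots,X^{(k)}$ at the heavy atom have an intersection of trace at least $1-k(1-p_0)>0$, so $Y^k$ has an atom. For one variable, the non-microstates free entropy is the integral of $\log|s-t|$ against the square of the law, up to an additive constant \cite{Voi98}. Thus $\chi^*(Y^k|V_0)=+\infty$. The free logarithmic Sobolev inequality $\chi^*(Y^k|V_0)\leq\frac12(\Phi^*(Y^k)-1)$, see \cite{FN17}, then gives $\Phi^*(Y^k)=+\infty$.
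\end{proof}

By \eqref{eq:exact}, $\Gamma^k$ is not invertible in this example. The range of the lower bound in Proposition \ref{prop:twosided} is therefore optimal too.

To test the constants, let $x$ be the isotropic two-point variable with $x^2=1+ax$, where $a>0$. Its two values are at distance $\Delta=\sqrt{a^2+4}$, and their weights have product $\Delta^{-2}$. Its minimal kernel equals $\Delta^2/2$ off the diagonal and $0$ on it. A direct computation gives
$$C:=C_{opt}(x)=2+\frac{a^2}2,\qquad d(x)=\Sigma^*(x|V_0)^2=1+\frac{a^2}2.$$
The sum $y=Y^k$ satisfies $\varphi(y^3)=a/\sqrt k$ and $\varphi(y^4)=2+(a^2-1)/k$. Averaging the definition of $\Gamma^k$ over all pairs of summands gives
$$\Gamma^k=\frac1{k-1}E\Big[\sum_l(x^{(l)})^2-y^2\Big]=\frac{k+a\sqrt k\,y-y^2}{k-1}.$$
We draw four conclusions.
\begin{itemize}
\item By the free CLT, $\liminf_k\sqrt k\,\|\Gamma^k-1\|\geq2a=\sqrt{8(C-2)}$. Proposition \ref{prop:twosided} gives $\limsup_k\sqrt k\,\|\Gamma^k-I_n\|\leq\sqrt{8C_{opt}(X)}$ for every $X$. Letting $a\to\infty$ shows that the constant $8$ is optimal.
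\item Taking $P=Q=t^2$ in \eqref{eq:cov} gives $\|\Gamma^k\|\geq\Var(y^2)=1+(2C-5)/k$. Hence no bound of the form \eqref{eq:op} can hold when $C/k$ is large.
\item For one bounded isotropic variable, $k(\Phi^*(Y^k)-1)\to\varphi(x^3)^2$ and $k\chi^*(Y^k|V_0)\to\varphi(x^3)^2/6$ by \cite{CG13}. The ratio of the two sides of Theorem \ref{thm:entropy}(i) thus tends to $a^2/(a^2+2)$, so that bound cannot be multiplied by any constant less than one. The bound (ii) is optimal up to a factor of at most $6$.
\item The test polynomial $t+at^2/\sqrt k$ gives $\liminf_kk(C_{opt}(Y^k)-1)\geq a^2=2(C-2)$. So the factor $2$ in Proposition \ref{prop:poincare} cannot be lowered, even for large $k$.
\end{itemize}

One might hope that $\|\Gamma^k\|$ is bounded in terms of $C_{opt}(X)$ alone for all $k\geq2$. This fails for $k=2$. Let $s_1,\dots,s_m$ be free standard semicircular variables, and let $X$ be the isotropic tuple formed by all the
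$$s_i,\qquad s_i^2-1,\qquad\sqrt2\,\mathrm{Re}(s_is_{i+1}),\qquad\sqrt2\,\mathrm{Im}(s_is_{i+1}).$$
The Jacobian matrix of these polynomials has a bounded number of nonzero entries in each row and column, each of norm at most $4$. By the chain rule and the semicircular Poincar\'e inequality \cite{Bia03}, $C_{opt}(X)$ is bounded uniformly in $m$. Let $y_i$ and $z_i$ be $(s_i^{(1)}\pm s_i^{(2)})/\sqrt2$. The algebra $W^*(Y^2)$ contains every $y_i$, and for $|i-j|\leq1$ it contains
$$s_i^{(1)}s_j^{(1)}+s_i^{(2)}s_j^{(2)}=y_iy_j+z_iz_j.$$
Since $z_j$ is semicircular, it has no kernel, and $z_iz_{j+1}$ is the strong limit of $z_iz_j(z_j^2+\varepsilon)^{-1}z_jz_{j+1}$ as $\varepsilon\downarrow0$. By induction, $W^*(Y^2)$ contains every $z_iz_j$. The matrix $(z_iz_j)_{i,j\leq m}$ is then a corner of the kernel, and its norm is $\|\sum_iz_i^2\|\geq m$.

We do not know whether every tuple has some other Stein kernel whose operator norm is bounded in terms of $C_{opt}(X)$ alone. We have also not determined the best numerical constant in Theorem \ref{thm:entropy}(ii).

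\begin{thebibliography}{99}

\bibitem{Ans04} M. Anshelevich, Appell polynomials and their relatives. \emph{Int. Math. Res. Not.} 2004, no. 65, 3469--3531.

\bibitem{Bia03} P. Biane, Logarithmic Sobolev inequalities, matrix models and free entropy. \emph{Acta Math. Sin. (Engl. Ser.)} 19 (2003), 497--506.

\bibitem{BB06} M. Bo\.zejko and W. Bryc, On a class of free L\'evy laws related to a regression problem. \emph{J. Funct. Anal.} 236 (2006), 59--77.

\bibitem{CFM} G. C\'ebron, M. Fathi and T. Mai, A note on existence of free Stein kernels. arXiv:1811.02926 (2018).

\bibitem{CG13} G. P. Chistyakov and F. G\"otze, Asymptotic expansions in the CLT in free probability. \emph{Probab. Theory Related Fields} 157 (2013), 107--156.

\bibitem{CG17} G. P. Chistyakov and F. G\"otze, Edgeworth-type expansion in the entropic free CLT. arXiv:1701.04352 (2017).

\bibitem{DY20} B. Dadoun and P. Youssef, Maximal correlation and monotonicity of free entropy and Stein discrepancy. arXiv:2011.03045 (2020).

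\bibitem{Die23} C.-P. Diez, Free Stein kernels, free moment maps, and higher order derivatives. arXiv:2306.00967 (2023).

\bibitem{Die24} C.-P. Diez, Free Stein kernel and moments maps. arXiv:2410.02470 (2024).

\bibitem{Die26} C.-P. Diez, Convexity, the spectrum of free Laplacians and geometric consequences: a free KLS bound. arXiv:2610.22109 (2026).

\bibitem{FN17} M. Fathi and B. Nelson, Free Stein kernels and an improvement of the free logarithmic Sobolev inequality. \emph{Adv. Math.} 317 (2017), 193--223.

\bibitem{GK24} L. Goldstein and T. Kemp, Bias and division in the free world. arXiv:2403.19860 (2024).

\bibitem{Jek26} D. Jekel, On counterexamples to the unification of free entropy. arXiv:2610.27243 (2026).

\bibitem{OAI26} OpenAI, A finite-entropy separation of microstates and nonmicrostates free entropy. Preprint, \texttt{github.com/openai/math} (2026).

\bibitem{Voi98} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory V. Noncommutative Hilbert transforms. \emph{Invent. Math.} 132 (1998), 189--227.

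\bibitem{Voi99} D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory VI. Liberation and mutual free information. \emph{Adv. Math.} 146 (1999), 101--166.

\bibitem{Voi00} D. Voiculescu, The coalgebra of the free difference quotient and free probability. \emph{Int. Math. Res. Not.} 2000, no. 2, 79--106.

\end{thebibliography}

\end{document}
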